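\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\Br}{\mathrm{Br}}

\begin{document}
\title{\bf Counting characters in blocks with hyperfocal subgroup
$\Z_{2^n}\times\Z_{2^n}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Hu and Zhou on the numbers of
irreducible ordinary and Brauer characters in a $2$-block with hyperfocal subgroup
$\Z_{2^n}\times\Z_{2^n}$. Their analysis of lower defect groups is replaced by one
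identity, valid for every block, which comes from a homogeneous central unit in the
source algebra over a field of characteristic zero. The minimal cases are settled by
orthogonality relations, so the classification of finite simple groups is not needed.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a complete discrete valuation ring $\mathcal O$ whose residue field
$k$ is algebraically closed of characteristic $p$, and whose fraction field $\mathcal K$
has characteristic $0$ and is large enough for all groups that occur.
Let $b$ be a block of a finite group $G$ over $\mathcal O$. Choose a maximal $b$-Brauer
pair $(P,b_P)$, write $(U,b_U)$ for the Brauer pairs contained in it, and let $\F$ be the
resulting Brauer category, viewed as a fusion system on $P$. The hyperfocal subgroup $Q$
is generated by the groups $[U,\alpha]$, where $U\le P$ and $\alpha$ is a $p'$-element of
$\Aut_\F(U)$ (see \cite{P00}). Set $c=(b_Q)^{N_G(Q)}$ and $b_0=(b_P)^{N_G(P)}$.
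As usual, $k(b)=|\Irr(b)|$ and $l(b)=|\IBr(b)|$.

For abelian $Q$, a conjecture of Rouquier \cite{R01} predicts that $k(b)=k(c)$ and
$l(b)=l(c)$. These equalities were proved by Watanabe \cite{W14} for cyclic $Q$, and the
Klein four case was studied by Tasaka \cite{T19}. We are concerned with the following
theorem of Hu and Zhou \cite[Theorem 1.1]{HZ}.

\begin{thm}\label{MT}
Suppose that $p=2$ and $Q\cong\Z_{2^n}\times\Z_{2^n}$ with $n\ge1$.

\noindent{\bf (i)} If $b$ is controlled by $N_G(P)$ and $Q\le Z(P)$, then
$l(b)=l(c)=l(b_0)=3$ and $k(b)=k(c)=k(b_0)$.

\noindent{\bf (ii)} If $b$ is not controlled by $N_G(P)$, then $\F$ has exactly one
essential object $(S,b_S)$. If moreover $Q\le Z(S)$ and $|Q|\le16$, then $l(b)=l(c)=2$ and
$k(b)=k(c)$.
\end{thm}

The statement in \cite{HZ} reads ``less than $16$'', but the abstract and the proofs there
include $|Q|=16$, and so do we.

The proof in \cite{HZ} determines the lower defect groups of $b$ by inductions over the
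normalizers of subgroups of $P$, separately for (i) and (ii). It uses extensions of
nilpotent blocks and vertices of simple modules. For the minimal cases it quotes known
results on homocyclic, dihedral and wreathed defect groups, among them \cite{K80} and
\cite{EKKS}; the latter depends on the classification of finite simple groups.

Our proof rests on the following identity, which holds for every block and every
$z\in Z(P)$ (Proposition \ref{coset}):
\[
\sum_{u\in Q/\F}l(b_{\langle u\rangle})=\sum_{u\in zQ/\F}l(b_{\langle u\rangle}).
\]
The sums run over the $\F$-classes in $Q$ and in $zQ$. In the situation of Theorem
\ref{MT}, outside the minimal cases, there is an involution $z\notin Q$ which is central in
$\F$. All terms except those for $u=1$ and $u=z$ then equal $1$. So
$l(b)=l(b_{\langle z\rangle})$, and we may factor out $z$. This treats (i) and (ii) at once.
We settle the minimal cases directly in Lemmas \ref{homocyclic} and \ref{wreath}. No result
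of \cite{HZ} is assumed.

\begin{rmk}\rm
The description of the essential object and the idea of reducing to these minimal cases are
due to Hu and Zhou. Puig's hyperfocal subalgebra, our main tool, was applied to the
computation of $l(b)$ in \cite{W14}, and its characters are studied in \cite{KLN,HZZ}.
The identity above is related to Watanabe's theorem \cite{W91} that
$l(b)=l(b_{\langle z\rangle})$ when $P$ is abelian and $z$ is central in $\F$.
The conclusions of Lemmas \ref{homocyclic} and \ref{wreath} are known (see
\cite[Theorem 8.1]{S14} and \cite{K80}), and our proofs of them follow Brauer's method of
columns \cite{B71}. A proof of the blockwise Alperin weight conjecture for all finite groups
has been announced in \cite{O26}; we make no use of it.
\end{rmk}

In Section 3 the block $b$ is arbitrary. Elsewhere $p=2$ and
$Q\cong\Z_{2^n}\times\Z_{2^n}$.

\section{The local structure of the block $b$}

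In this section, we realize $\F$ in a solvable group. We refer to \cite{AKO} for fusion
systems. Call a finite group $L$ \emph{admissible} if it has a normal subgroup $Q\rtimes E$
of $2$-power index, with $Q\cong\Z_{2^n}\times\Z_{2^n}$, $n\ge 1$, $|E|=3$ and $C_Q(E)=1$,
such that either
\begin{center}
$L/C_L(Q)\cong\Z_3$ \ (type (i)), \quad or \quad
$L/C_L(Q)\cong{\rm S}_3$ and $n\le2$ \ (type (ii)).
\end{center}
Then $O^2(L)=QE$. So for a Sylow $2$-subgroup $P$ of $L$, the hyperfocal subgroup of
$\F_P(L)$ is $P\cap O^2(L)=Q$, in agreement with our notation.

\begin{prop}\label{model}
Let $Q_0$ be the Klein four subgroup of $Q$, and set $S=C_P(Q_0)$.

\noindent{\bf (a)} If $b$ is not controlled by $N_G(P)$, then $S\ne P$ and $(S,b_S)$ is the
only essential object of $\F$.

\noindent{\bf (b)} Under the hypotheses of Theorem \ref{MT} (i), respectively (ii), we have
$\F=\F_P(L)$ for an admissible group $L$ of type (i), respectively (ii).
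\end{prop}

\begin{proof}
An abelian hyperfocal subgroup is normal in $\F$ \cite[Theorem 2]{W14}. So for
$Q\le U\le P$ there is a restriction map $\rho_U:\Aut_\F(U)\to\Aut(Q_0)\cong{\rm S}_3$.
An element of odd order in $\ker\rho_U$ acts trivially on $Q$ by coprime action, and on
$U/Q$ by the definition of $Q$. Hence it is trivial, and $\ker\rho_U$ is a $2$-group.

Let $U$ be essential. Then $U$ contains the normal subgroup $Q$ of $\F$, we have
$C_P(U)\le U$, and $\Out_\F(U)$ has even order and no nontrivial normal $2$-subgroup.
Thus $\ker\rho_U\le\Inn(U)$, and $\Out_\F(U)$ is a quotient of a subgroup of ${\rm S}_3$.
This forces $\Out_\F(U)\cong{\rm S}_3$ and $\ker\rho_U=\Inn(U)$. It follows that $U\le S$
and $\Aut_S(U)=\Inn(U)$. So $N_S(U)=U$, that is, $U=S$. Essential subgroups are proper, and
Alperin's fusion theorem now gives (a).

The same theorem shows that $S$ is always normal in $\F$, because $\Aut_\F(P)$ stabilizes
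$S$. Also $C_P(S)\le S$. By the model theorem \cite[Theorem I.4.9]{AKO}, $\F=\F_P(L)$ for a
finite group $L$ with Sylow $2$-subgroup $P$ such that $S\unlhd L$ and $C_L(S)\le S$.
Since $L/Z(S)\cong\Aut_\F(S)$, the subgroup $Q$ is normal in $L$ and $C_L(Q_0)$ is a normal
$2$-subgroup. Hence $C_L(Q_0)=S$. As $Q\neq1$, we have $L\ne P$. Therefore
$L/S\cong\Z_3$ if $S=P$, and $L/S\cong{\rm S}_3$ otherwise.

Let $E$ be a Sylow $3$-subgroup of $L$. It fixes no involution of $Q$, so $C_Q(E)=1$.
Since $[S,E]\le Q$, the group $QE/Q$ is the only Sylow $3$-subgroup of $SE/Q\unlhd L/Q$.
Thus $QE\unlhd L$. The hypotheses of (i) give $S=P$, and those of (ii) give $S\neq P$ and
$n\le2$. In both cases $Q\le Z(S)$, so $C_L(Q)=S$. This proves (b).
\end{proof}

\begin{lem}\label{group}
Let $L$ be admissible and set $R=C_L(QE)$, a normal $2$-subgroup with $Q\cap R=1$.

\noindent{\bf (a)} Let $u\in L$ be a $2$-element. Then $C_L(u)$ is admissible if $u\in R$,
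and is a $2$-group otherwise.

\noindent{\bf (b)} If $R\ne1$, then $R$ contains an involution $z\in Z(L)$, and
$L/\langle z\rangle$ is admissible of the same type as $L$.

\noindent{\bf (c)} If $R=1$, then $L\cong Q\rtimes\Z_3$ or $L\cong Q\rtimes{\rm S}_3$,
according to its type.
\end{lem}

\begin{proof}
(a) If $u\in R$, then $C_L(u)$ contains $QE$ and so is admissible. Suppose that $u$
centralizes a subgroup $E'$ of order $3$. The image of $E'$ in $L/C_L(Q)$ is its own
centralizer, so $u\in C_L(Q)$. Hence $u$ centralizes $QE'=QE$.

(b) Take an involution $z\in R\cap Z(P)$, where $P$ is a Sylow $2$-subgroup. It is central
in $L=PE$. Since $z\notin Q$, the group $Q$ maps isomorphically and $L$-equivariantly onto
its image in $L/\langle z\rangle$.

(c) We have $[C_L(Q),E]\le C_L(Q)\cap QE=Q$, so coprime action gives $C_L(Q)=QR=Q$.
By the Frattini argument, $N_L(E)$ is a complement to $Q$.
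\end{proof}

\section{Generalized decomposition numbers of the block $b$}

Write $b_u=b_{\langle u\rangle}$ for $u\in P$, so that $b_1=b$. Let $\mathcal R$ be a set of
representatives $u$ for the $\F$-classes of elements of $P$, with $\langle u\rangle$ fully
normalized. We use the following standard facts.

\medskip\noindent{\bf (F1)} For $u\in\mathcal R$, the block $b_u$ has defect group $C_P(u)$
and fusion system $C_\F(u)$. It dominates a unique block $\bar b_u$ of
$C_G(u)/\langle u\rangle$, which has fusion system $C_\F(u)/\langle u\rangle$ and satisfies
$l(\bar b_u)=l(b_u)$ \cite[Lemma 3]{S17}. For $U\unlhd P$, the block $(b_U)^{N_G(U)}$ has
fusion system $N_\F(U)$ (\cite[Theorem IV.3.19]{AKO} and the Fong--Reynolds correspondence).

\medskip\noindent{\bf (F2)} The generalized decomposition matrix $(d^u_{\chi\varphi})$, with
rows $\chi\in\Irr(b)$ and columns $(u,\varphi)$ for $u\in\mathcal R$ and
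$\varphi\in\IBr(b_u)$, is square and invertible. In particular,
$k(b)=\sum_{u\in\mathcal R}l(b_u)$. Columns for different $u$ are orthogonal, and those for
a given $u$ have the Cartan matrix of $b_u$ as Gram matrix. The entries lie in $\Z[\zeta]$,
where $\zeta$ is a root of unity of the same order as $u$. For $s$ prime to $p$, raising
$p$-power roots of unity to the $s$-th power permutes the rows and sends
$d^u_{\chi\varphi}$ to $d^{u^s}_{\chi\varphi}$ \cite[Chapter 1]{S14}.
If $l(b_u)=1$, we write $d^u=(d^u_\chi)_\chi$ for the only column attached to the class
of $u$.

\medskip\noindent{\bf (F3)} If $u\in Z(P)$, then every $\chi\in\Irr(b)$ has
$d^u_{\chi\varphi}\ne0$ for some $\varphi$. If $l(b_u)=1$, then
$d^u_\chi\in\mathcal O^\times$ exactly when $\chi$ has height zero. If $l(b_u)=1$ and
$u\in Z(P)$, then $d^u_\chi\in p\mathcal O$ whenever $\chi$ has positive height
(Brauer and Brou\'e; see \cite[Proposition 1.36]{S14}).

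\medskip\noindent{\bf (F4)} A nilpotent block with defect group $D$ has one irreducible
Brauer character, with Cartan invariant $|D|$. Its irreducible characters can be labelled
$\psi_\lambda$, $\lambda\in\Irr(D)$, so that $d^u_{\psi_\lambda}=\varepsilon_u\lambda(u)$ for
$u\in D$, with signs $\varepsilon_u$ independent of $\lambda$ (Brou\'e and Puig; see
\cite[\S52]{T95}).

\medskip
Let $A=i\mathcal OGi$ be a source algebra of $b$ associated with $(P,b_P)$. Puig's theorem
\cite[Theorem 1.8]{P00} provides a $P$-stable unitary subalgebra $A_1\supseteq Qi$ such that
\[
A=\bigoplus_{\xi\in P/Q}A_\xi,\qquad\text{where }A_{uQ}=uA_1.
\]
Thus $A$ is graded by $P/Q$.

For $u\in P$, let $\Br_u:A^u\to A(u)$ be the Brauer homomorphism at $\langle u\rangle$.
If $j\in A^u$ is an idempotent and $\Br_u(j)$ is primitive, then the conjugacy class of
$\Br_u(j)$ determines some $\varphi\in\IBr(b_u)$, and
\begin{equation}\label{puig}
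d^u_{\chi\varphi}=\chi(uj)\qquad\text{for all }\chi\in\Irr(b)
\end{equation}
(see \cite[\S43]{T95}). Every local pointed group on $\mathcal OGb$ has a conjugate inside
the defect pointed group given by $i$. So every column has the form (\ref{puig}), for some
$u\in P$ in the $\F$-class which labels that column.

\begin{lem}\label{homogeneous}
In (\ref{puig}) we may take $j\in A_1$, so that $uj$ is homogeneous of degree $uQ$.
\end{lem}

\begin{proof}
Conjugation by $u$ permutes the $A_\xi$, and nontrivial orbits contribute nothing to $A(u)$.
So $A(u)$ is graded by the $p$-group $X=C_{P/Q}(uQ)$, with identity component $A_1(u)$.
It suffices to show that every primitive idempotent $e$ of $A_1(u)$ is primitive in $A(u)$.
Indeed, a primitive decomposition of $1$ in $A_1(u)$ then meets every conjugacy class of
primitive idempotents of $A(u)$, and its members lift to $A_1^u$.

This is a form of Green's indecomposability theorem, and we recall the argument. The algebra
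$B=eA(u)e$ is $X$-graded and $B_1$ is local, say with $J(B_1)^r=0$. The noninvertible
homogeneous elements span a graded ideal $I$ with $I\cap B_1=J(B_1)$. By the pigeonhole
principle, a product of $r|X|$ homogeneous elements of $I$ contains $r$ consecutive
subproducts of degree $1$. So $I$ is nilpotent. In $B/I$ the identity component is $k$ and
all nonzero homogeneous elements are invertible. Hence $B/I$ is a twisted group algebra of a
$p$-group over $k$, which is local. Therefore $B$ is local.
\end{proof}

By Alperin's fusion theorem and the definition of $Q$, elements conjugate in $\F$ have
conjugate images in $P/Q$. So each coset $\xi\in Z(P/Q)$ is a union of $\F$-classes.

\begin{prop}\label{coset}
For every $z\in Z(P)$, we have
\[
\sum_{u\in\mathcal R\cap Q}l(b_u)=\sum_{u\in\mathcal R\cap zQ}l(b_u).
\]
\end{prop}

\begin{proof}
The algebra $\hat A=\mathcal K\otimes_{\mathcal O}A$ is split semisimple, and its irreducible
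characters are the restrictions of the $\chi\in\Irr(b)$. Let $\pi$ be the projection of
$\hat A$ onto its center $Z$ along $[\hat A,\hat A]$, so that $\chi\circ\pi=\chi$.
For each column of the generalized decomposition matrix choose an element $uj$ as in Lemma
\ref{homogeneous}. The matrix is invertible, so the elements $\pi(uj)$ form a basis of $Z$.

Let $\xi\in Z(P/Q)$. The projection of $\hat A$ onto $\hat A_\xi$ preserves $Z$, because $\xi$
commutes with all degrees. It preserves $[\hat A,\hat A]$, because for homogeneous $a,a'$ the
product $aa'$ has degree $\xi$ if and only if $a'a$ does. So it commutes with $\pi$. It
therefore fixes the $\pi(uj)$ with $u\in\xi$ and kills the others. Thus the former are a
basis of $Z_\xi=Z\cap\hat A_\xi$, and
\[
\dim Z_\xi=\sum_{u\in\mathcal R\cap\xi}l(b_u).
\]
By (F3) applied to $z$, no $\chi\in\Irr(b)$ vanishes on $Z_{zQ}$. As $\mathcal K$ is
infinite, some $y\in Z_{zQ}$ satisfies $\chi(y)\neq0$ for all $\chi$. Then $y$ is a
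homogeneous central unit, and multiplication by $y$ maps $Z_1$ isomorphically onto $Z_{zQ}$.
\end{proof}

\section{Proof of Theorem \ref{MT}}

In this section, $b$ is any $2$-block with $\F=\F_P(L)$ for an admissible group $L$, and
$R=C_L(QE)$. By (F1), for $u\in\mathcal R$ the block $b_u$ has the fusion system of $C_L(u)$.
So Lemma \ref{group} (a) and (F4) give
\begin{equation}\label{nil}
b_u\text{ is nilpotent},\quad l(b_u)=1,\quad \|d^u\|^2=|C_L(u)|
\qquad\text{for }u\in P-R.
\end{equation}
We begin with the two cases in which $R=1$. Call a row or column of the generalized
decomposition matrix \emph{real} if all its entries are real. By (F2), complex conjugation
permutes both the rows and the columns. By Brauer's permutation lemma, there are as many real
rows as real columns.

\begin{lem}\label{homocyclic}
If $L=Q\rtimes E$, then $l(b)=3$.
\end{lem}

\begin{proof}
We show that $l(b)\equiv3\pmod 8$ and $l(b)\le7$. Set $q=|Q|$ and $m=(q-1)/3$. There are $m$
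columns $d^u$ with $u\ne1$, each with $\|d^u\|^2=q$, and $k(b)=l(b)+m$.

Let $\chi\in\Irr(b)$. These $m$ columns are orthogonal to each other and to the columns for
$u=1$, one of which is nonzero at $\chi$. So Bessel's inequality gives
$\sum_{1\ne u\in\mathcal R}|d^u_\chi|^2<q$. If $\chi$ had positive height, then by (F2) and
(F3) the product of these $m$ numbers $d^u_\chi$ would be a nonzero rational integer divisible
by $2^m$. The inequality of arithmetic and geometric means would make the sum at least
$4m\ge q$. Hence every $\chi$ has height zero. For an involution $w\in Q$, the column $d^w$
therefore consists of $k(b)$ odd integers. So $k(b)\equiv q\pmod8$ and
$3\,l(b)\equiv2q+1\equiv1\pmod 8$. That is, $l(b)\equiv3\pmod8$.

An element $u\in Q$ is conjugate to $u^{-1}$ only if $u^2=1$. So there are $l(b)+1$ real rows,
and it remains to show that there are at most eight. Set
\[
Y=\{u\in Q\mid u^{2^{n-1}}=w\}.
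\]
This is a coset of $\Phi(Q)$, and its $q/4$ elements are pairwise nonconjugate since $E$
moves $w$. For $u\in Y$ we have $C_G(u)\le C_G(w)$. By Brauer's second main theorem,
$d^u_\chi$ can be computed from the $b_w$-component of the restriction of $\chi$ to $C_G(w)$.
So (F4), applied to $b_w$, yields generalized characters $f_\chi$ of $Q$ with
$d^u_\chi=\varepsilon_uf_\chi(u)$ for $u\in Y$.

Let $H$ be the group $\Phi(Q)\cup Y$, and let $\tau$ be its linear character with kernel
$\Phi(Q)$. For $\mu\in\Irr(H)$ set
\[
a_\chi(\mu)=\frac1{|Y|}\sum_{u\in Y}f_\chi(u)\overline{\mu(u)}
=\langle f_\chi,\ \mu-\mu\tau\rangle_H\in\Z.
\]
Then $a_\chi(\mu\tau)=-a_\chi(\mu)$, and orthogonality of the columns gives
\begin{equation}\label{four}
\sum_\chi a_\chi(\mu)^2=q/|Y|=4.
\end{equation}
On $Y$ we have $f_\chi=\sum a_\chi(\mu)\mu$, with one $\mu$ taken from each pair
$\{\mu,\mu\tau\}$. The values of $f_\chi$ on $Y$ are units by (F3), and those of each $\mu$ are
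$1$ modulo $J(\mathcal O)$. So $a_\chi(\mu)$ is odd for an odd number of pairs.

If the row $\chi$ is real, then $a_\chi(\bar\mu)=a_\chi(\mu)$. Hence $a_\chi(\mu)$ is odd for
some pair which is stable under complex conjugation. Here $\bar\mu=\mu\tau$ would force
$a_\chi(\mu)=0$, so $\mu$ is real. As $H$ has rank at most two, there are at most two pairs of
real characters. By (\ref{four}), each pair accounts for at most four rows.
\end{proof}

\begin{lem}\label{wreath}
If $L=Q\rtimes{\rm S}_3$ is of type (ii), then $l(b)=2$.
\end{lem}

\begin{proof}
Write $P=Q\rtimes\langle t\rangle$ with $t\in{\rm S}_3$. Since $E$ acts nontrivially on
$Q/\Phi(Q)$, the group ${\rm S}_3$ acts faithfully on it. So
$Q=\langle x\rangle\times\langle x^t\rangle$ for some $x$, and $Z(P)$ is generated by
$v=xx^t=(tx)^2$. The classes in $P-Q$ are represented by the elements $tx^a$ with $a$ modulo
$2^n$. These have centralizers of order $2^{n+1}$, and $(tx^a)^{-1}$ is conjugate to
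$tx^{-a}$. The classes in $Q-\{1\}$ are those of the nontrivial powers of $v$, which have
centralizer $P$, together with one class of size six if $n=2$. Thus $k(b)-l(b)$ is $3$ if
$n=1$, and $8$ if $n=2$.

The automorphism of $A$ which is $1$ on $A_1$ and $-1$ on $A_{tQ}$ permutes the irreducible
characters. By Lemma \ref{homogeneous}, this permutation negates the integer column $d^t$.
So the squares of the positive entries of $d^t$ add up to $2^n\le4$. One of these entries is
odd by (F3), so they all equal $1$. By (F3) again, $b$ has exactly $2^{n+1}$ characters of
height zero.

Let $n=1$. By (F3), the integer column $d^v$ has four odd entries, and the others are even and
nonzero. As $\|d^v\|^2=8$, we get $k(b)=5$ and $l(b)=2$.

Let $n=2$. The nonreal columns are $d^v$, $d^{tx}$ and their conjugates, so there are exactly
four nonreal rows. Both columns have entries in $\Z[\sqrt{-1}]$, since $v$ has order $4$ and
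$(tx)^5=txv^2$ is conjugate to $tx$. Each is orthogonal to its conjugate, so its real and
imaginary parts have the same norm.

Now $\|d^{tx}\|^2=8$, and $d^{tx}$ is nonzero at the eight characters of height zero. So it
has absolute value $1$ there and vanishes elsewhere, and four of its entries are
$\pm\sqrt{-1}$. Hence the four nonreal rows have height zero. They form two conjugate pairs,
so $\|\mathrm{Im}\,d^v\|^2=16$ reads $2r^2+2s^2=16$ with $r,s\in\Z$. Thus
$\mathrm{Im}\,d^v$ has even entries, and it vanishes at the characters of positive height.
By (F3), $\mathrm{Re}\,d^v$ has eight odd entries, and its other $k(b)-8=l(b)\ge1$ entries are
even and nonzero. Their squares add up to $16$, and the only possibility is
$16=8\cdot1+2\cdot4$. So $l(b)=2$.
\end{proof}

\begin{prop}\label{count}
We have $l(b)=3$ if $L$ is of type (i), and $l(b)=2$ if $L$ is of type (ii).
\end{prop}

\begin{proof}
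We use induction on $|L|$. If $R=1$, apply Lemmas \ref{group} (c), \ref{homocyclic} and
\ref{wreath}. Otherwise take $z$ as in Lemma \ref{group} (b). Multiplication by $z$ matches
the $\F$-classes in $Q$ with those in $zQ$. For $1\neq u\in Q$, neither $u$ nor $zu$ lies in
$R$, so $l(b_u)=l(b_{zu})=1$ by (\ref{nil}). Proposition \ref{coset} and (F1) now give
\[
l(b)=l(b_z)=l(\bar b_z).
\]
The block $\bar b_z$ has the fusion system of $L/\langle z\rangle$, which is admissible of the
same type as $L$. So the induction hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
Proposition \ref{model} gives the assertion on the essential object and an admissible group
$L$ of the appropriate type with $\F=\F_P(L)$. Proposition \ref{count} gives $l(b)$.
In the sum $k(b)=\sum_{u\in\mathcal R}l(b_u)$, the term $l(b_u)$ is $1$ for $u\notin R$.
For $u\in R$ it is $3$ or $2$ according to the type of $C_L(u)$, by Lemma \ref{group} (a) and
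Proposition \ref{count}. Hence all blocks with fusion system $\F$ have the same numbers $l$
and $k$. By (F1), the block $c$ has fusion system $N_\F(Q)=\F$. In case (i), $P=C_L(Q)$ is
normal in $L$, so $b_0$ has fusion system $N_\F(P)=\F$ as well.
\end{proof}

\end{document}
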